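\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}

\begin{document}
\title[Cascades of wavelet filters]
{Cascades of wavelet filters, matrix completion in every dimension,
and stably free modules over $C(\mathbb T^n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 42C40; Secondary 46L99, 19A13, 55R50}

\begin{abstract}
Packer and Rieffel proved that a continuous low-pass filter on $\T^n$ with $q$
channels has continuous high-pass filters if $q=2$ or $n<2q-1$. We show that
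after one iteration no restriction is needed: the cascade of any two filters
has continuous high-pass filters, and these can be chosen to depend
continuously on the given filters. Thus every regular multiresolution analysis,
for any integer dilation $A$ in any dimension, has equally regular wavelets for
$A^2$. It also has them for $A$ itself if the translations are restricted to
any sublattice of index at least three. For a filter which is not iterated we
give a complete set of obstructions. We show that every $A$ outside the range
of Packer and Rieffel has a multiresolution analysis of Meyer type with no
integrable wavelets for the full lattice.
\end{abstract}
\maketitle

Let $A$ be an $n\times n$ integer dilation matrix, and let $q=|\det A|$. The
low-pass filter of a multiresolution analysis for $A$ amounts to a map from
$\T^n$ to the unit sphere of $\C^q$. To obtain well-localized wavelets one must
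complete this map, continuously, to a map into the unitary group. The columns
which are added are the high-pass filters.

Gr\"ochenig \cite{Gr} solved this problem for regular filters and dyadic
dilations, and his argument applies whenever $n<2q-1$ (theorem 5.15 of
\cite{Wo}). The main theorem of Packer and Rieffel (theorem 3.1 of \cite{PR})
states that every continuous low-pass filter has continuous high-pass filters
if $q=2$ or $n<2q-1$. They give a counterexample with $n=5$ and $q=3$, and they
recall that for $q>2$ the high-pass filters cannot in general be selected as
continuous functions of the low-pass filter. Ashino and Kametani \cite{AK} have
a completion theorem for multi-wavelets, which Bownik \cite{Bw} has recently
used, after raising the multiplicity, to construct Meyer wavelets for rational
dilations. These theorems require the number of missing columns to be large
compared with $n$. They can be brought to bear on an arbitrary filter by
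replacing $A$ by $A^j$, or $\Z^n$ by a sublattice of index $k$. But then one
needs $2q^j-1>n$, or $2k(q-1)\geq n$, so that $j$ and $k$ grow with the
dimension.

In Section 3 we remove the dependence on the dimension. We prove that $j=2$
{\bf always} suffices. More generally, the cascade of any two continuous
filters has continuous high-pass filters. We also prove that {\bf every}
sublattice of index $k\geq3$ suffices, as does every sublattice of index $2$
when $q$ is even. In all these cases there is a continuous selection of the
high-pass filters, and smooth filters have smooth high-pass filters. It follows
that every regular multiresolution analysis gives rise to an equally regular
orthonormal wavelet basis, real-valued if the scaling function is.

The last two sections show that these results are sharp. In Section 4 we give a
necessary and sufficient condition for a filter which is not iterated to have
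high-pass filters. For $n=2q-1$ the condition is that a certain degree be
divisible by $(q-1)!$. Hence the range of Packer and Rieffel is exact for every
$q$. We also show that our list of the pairs $(q,k)$ admitting a continuous
selection is complete. In Section 5 we show that the obstructions occur for
genuine multiresolution analyses, for every dilation matrix outside that range.
For their own example, the question of Cohen's condition was left open at the
end of \cite{PR}.

One case remains undecided. When $q$ is odd and $k=2$ there is no continuous
selection, but for $n>4q-4$ we do not know whether each individual filter has
high-pass filters. We also make no claim that filters of finite length have
high-pass filters of finite length.

Sections 1 and 2 contain the framework, which is that of \cite{PR}, and the
facts about modules which we need. The cancellation theorem for vector bundles
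is replaced by a theorem of Lam \cite{La}, which says that a bounded multiple
of a stably free module is free, whatever the dimension of the ring. (See
\cite{Al} for its counterpart for vector bundles.) Our main observation is that
restricting the translations to a sublattice produces such multiples. The
homotopy groups used in Section 4 are due to Bott \cite{Bo} and Kervaire
\cite{Ke}, and the filtration of the torus used there goes back to Fox
\cite{Fo}.

\section{Filters, high-pass families, and complementary modules}

We write $\T^n=\R^n/\Z^n$. In order to obtain continuous selections we let all
functions depend on a parameter in a metric space $Z$. The usual setting is
that in which $Z$ is a point. Let $\cC$ be the algebra of continuous complex
functions on $\T^n\times Z$. We say that $f\in\cC$ has {\bf real coefficients}
if $f(-x,z)=\overline{f(x,z)}$. These functions form a real subalgebra whose
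complexification is $\cC$. By ``the real case'' we mean the situation in which
$\cC$ is replaced throughout by this subalgebra. The variable $z$ will usually
be omitted.

For a finite subgroup $F$ of $\T^n$, let $\cC_F$ be the subalgebra of functions
invariant under translation by $F$, and set
$$
\langle f,g\rangle_F(x)=\sum_{w\in F}f(x+w)\overline{g(x+w)}.
$$

\begin{definition}
Let $F$ have order $q\geq2$. A {\bf filter} for $F$ is an $h\in\cC$ with
$\langle h,h\rangle_F=1$. It is {\bf low-pass} if $h(0)=1$. Its complementary
module is
$$
L(h)=\{f\in\cC:\langle f,h\rangle_F=0\}.
$$
Let $G$ be a finite subgroup containing $F$ with index $k$. A {\bf high-pass
family for $h$ relative to $G$} consists of $k(q-1)$ elements of $L(h)$ which
are orthonormal for $\langle\cdot,\cdot\rangle_G$. When $G=F$ we omit the words
``relative to $G$''.
\end{definition}

In the normalization of \cite{PR} the low-pass filter is $m_0=qh$. For a
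dilation matrix $A$, the group $F$ is the kernel of $B=A^T$ acting on $\T^n$.

Any $F$ is the kernel of some nonsingular integer matrix $B$, and composition
with $B$ identifies $\cC$ with $\cC_F$. Choose characters $e_1,\dots,e_q$ of
$\T^n$ whose restrictions to $F$ are distinct. Each $f\in\cC$ is then uniquely
of the form
$$
f=q^{-1/2}\sum_j e_j\,(f_j\circ B),\qquad f_j\in\cC,
$$
and $\langle f,g\rangle_F=(\sum f_j\bar g_j)\circ B$. Thus $\cC$ is free over
$\cC_F$, also in the real case (compare proposition 1.1 of \cite{PR}). A filter
$h$ corresponds to its {\bf polyphase vector}, a continuous map $v$ into the
unit sphere $S^{2q-1}$ of $\C^q$. It is low-pass exactly when
$v(0)=q^{-1/2}(1,\dots,1)$.

For an $N\times r$ matrix $V$ over $\cC$ with $V^*V=I_r$, we set
$$
L(V)=\{f\in\cC^N:V^*f=0\},
$$
so that $L(V)\oplus\cC^r\cong\cC^N$. Then $L(h)$, as a $\cC_G$-module, is
identified with $L(v)$ as a $\cC_H$-module, where $H=BG\cong G/F$.

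\begin{proposition}\label{basis}
A filter $h$ has a high-pass family relative to $G$ if and only if $L(h)$ is a
free $\cC_G$-module. If $Z$ is a point and $h$ is smooth, the family can then
be taken to be smooth. Both statements hold in the real case too.
\end{proposition}

\begin{proof}
The restrictions of the elements of $L(h)$ to a coset of $G$ form a space of
dimension $k(q-1)$, and $L(h)$ is the module of sections of the resulting
vector bundle. A high-pass family $\{g_i\}$ is an orthonormal basis on each
coset, so $f=\sum\langle f,g_i\rangle_Gg_i$ for every $f\in L(h)$. Conversely,
a module basis is a basis on each coset, and the Gram--Schmidt process makes it
orthonormal.

For smoothness we argue as in \cite{PR}. Replace the $g_i$ by Fej\'er means of
high order, project these into $L(h)$ by $f\mapsto f-\langle f,h\rangle_Fh$,
and apply the Gram--Schmidt process again. All these operations preserve real
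coefficients.
\end{proof}

\section{Stably free modules and finite groups of translations}

Let $R$ be a commutative unital ring, and let $r\geq1$. We will say that an
$R$-module $P$ is of {\bf type} $r$ if $P\oplus R^r\cong R^N$ for some
$N\geq2r$. Part (b) of the next lemma is a case of Lam's theorem \cite{La}. We
include the short proof.

\begin{lemma}\label{lam}
Let $P$ and $Q$ be of type $r$.
\begin{enumerate}
\item[(a)] $P\oplus Q$ is of type $r$.
\item[(b)] The direct sum $P^{r+1}$ is free.
\item[(c)] If $P^r$ is a direct summand of $Q$, then $P\oplus Q$ is free.
\item[(d)] If $r=1$ and $R$ is a direct summand of $Q$, then $P\oplus Q$ is
free.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P\oplus R^r\cong R^{r+m}$ with $m\geq r$. Then
$P\oplus Q\oplus R^r\cong R^m\oplus Q\oplus R^r$, which gives (a).

For (b), view $P$ as the kernel of a surjection
$T_1=(a,b):R^r\oplus R^m\to R^r$. Define
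$$
T_j=(a^j,\;a^{j-1}b,\;\dots,\;ab,\;b):R^{r+jm}\to R^r .
$$
Since $T_{j+1}=T_1\circ(T_j\oplus I_m)$, induction shows that $T_j$ is
surjective with kernel isomorphic to $P^j$. By the Cayley--Hamilton theorem,
$a^rb$ is an $R$-linear combination of the matrices $a^ib$ with $i<r$. So
column operations replace the block $a^rb$ of $T_{r+1}$ by $0$. Hence
$P^{r+1}\cong R^m\oplus K$, where $K$ is the kernel of a surjection
$R^{r+rm}\to R^r$. Because $m\geq r$, we get $P^{r+1}\cong R^{(r+1)m}$.

For (c), let $Q\cong P^r\oplus M$. We also have
$R^{(r+1)m}\cong R^m\oplus P^r$, because $P^r\oplus R^r\cong R^{r+rm}$. Thus
$$
P\oplus Q\cong P^{r+1}\oplus M\cong R^m\oplus P^r\oplus M\cong R^m\oplus Q,
$$
which is free. For (d), if $Q\cong R\oplus M$ then
$P\oplus Q\cong R^{m+1}\oplus M\cong R^m\oplus Q$.
\end{proof}

Part (d) is useful because of a classical remark. If $v$ is a unit vector of
even length $q$, then
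\begin{equation}\label{even}
(-\bar v_2,\bar v_1,\dots,-\bar v_q,\bar v_{q-1})
\end{equation}
is a unit vector in $L(v)$, so that $L(v)$ has a free summand of rank one.

The next lemma is also standard. We give a proof which visibly allows both
parameters and real coefficients.

\begin{lemma}\label{homotopy}
Let $V_s$, $0\leq s\leq1$, be $N\times r$ matrices over $\cC$ with
$V_s^*V_s=I_r$, jointly continuous in all variables. Then
$L(V_0)\cong L(V_1)$. This holds in the real case too.
\end{lemma}

\begin{proof}
Let $P_s=I-V_sV_s^*$. Let $\omega(z,\epsilon)$ be the maximum of
$\|P_s(x,z)-P_{s'}(x,z)\|$ over all $x$ and all $|s-s'|\leq\epsilon$. The
equation $\omega(z,\delta)+\delta=1$ has a unique solution
$\delta(z)\in(0,1]$, which is continuous in $z$. Set
$s_j(z)=\min(1,j\delta(z))$. The projections $P_{s_j}$ and $P_{s_{j+1}}$ are at
distance less than $1$, so the second maps the range of the first bijectively
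onto its own range. Locally in $z$ the products $P_{s_j}\cdots P_{s_1}P_0$ are
eventually independent of $j$. Their limit is the desired isomorphism.
\end{proof}

We now compute the effect of a cyclic group of translations. Write a point of
$\T^n\times Z$ as $(t,y)$, with $t\in\T$ its first coordinate, and set
$V'(t,y)=V(1/2,y)$.

\begin{proposition}\label{split}
Let $H$ be generated by $(1/k,0,\dots,0)$, with $k\geq2$. Identify $\cC$ with
$\cC_H$ by sending $f$ to $f(kt,y)$. Then the $\cC_H$-module $L(V)$ is
isomorphic to the $\cC$-module
$$
L(V)\oplus L(V')^{k-1}.
$$
This holds in the real case too.
\end{proposition}

\begin{proof}
For $m\geq1$ define $c_m:\T\to\T$ by $c_m(t)=2mt$ if $|t|\leq1/(4m)$, and
$c_m(t)=1/2$ otherwise. This map is homotopic to the identity through odd maps.
So if $V_m(t,y)=V(c_m(t),y)$, then $L(V_m)\cong L(V)$ by Lemma \ref{homotopy}.

Let $I=[-1/(4k),1/(4k)]$. Choose an even continuous function $b_0\geq0$ on $\T$
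which equals $1$ on $I$ and satisfies $\langle b_0,b_0\rangle_H=1$. Let
$\epsilon_j(t)=k^{-1/2}e^{2\pi ijt}$, and set
$$
b_j=\epsilon_j-\frac{\langle\epsilon_j,b_0\rangle_H}
{1+\langle b_0,\epsilon_0\rangle_H}\,(b_0+\epsilon_0),
\qquad 1\leq j\leq k-1.
$$
The reflection in $b_0+\epsilon_0$ carries $\epsilon_0,\epsilon_1,\dots$ to
$-b_0,b_1,\dots$. Hence the matrix $(b_j(t+l/k))_{j,l=0}^{k-1}$ is unitary for
every $t$. For $t\in I$ its corner entry is $1$, so it is the direct sum of $1$
and a unitary matrix of size $k-1$. All the $b_j$ have real coefficients.

Each $f\in\cC^N$ is uniquely of the form $f(t,y)=\sum_jb_j(t)f_j(kt,y)$. We
claim that $f\in L(V_k)$ if and only if $f_0\in L(V_1)$ and $f_j\in L(V')$ for
all $j\geq1$. It suffices to check this over each value $s$ of $kt$, where
$|s|\leq1/2$.

If $|s|>1/4$, then $V_k=V'$ at all $k$ points over $s$, and $V_1=V'$ at $s$.
The values of $f$ at these points are related to the $f_j(s,y)$ by an
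invertible scalar matrix, and the claim follows. If $|s|\leq1/4$, then
$s/k\in I$, and at this point $f=f_0(s,y)$ and $V_k=V_1(s,y)$. At the other
$k-1$ points $V_k=V'$, and the values of $f$ there are related to
$f_1(s,y),\dots,f_{k-1}(s,y)$ by an invertible scalar matrix. Again the claim
follows.
\end{proof}

\begin{theorem}\label{free}
Let $V$ be an $N\times r$ matrix over $\cC$ with $V^*V=I_r$ and $N\geq2r$. Let
$H$ be a subgroup of $\T^n$ of order $k$. As a $\cC_H$-module, $L(V)$ is of
type $r$. It is free in each of the following cases:
\begin{enumerate}
\item[(i)] $H$ has an element of order at least $r+2$;
\item[(ii)] $r=1$, and $N$ and $k$ are even;
\item[(iii)] $k\geq2r+1$.
\end{enumerate}
Apart from {\rm(iii)}, these statements hold in the real case too.
\end{theorem}

\begin{proof}
We may assume that $k\geq2$. After an automorphism of $\T^n$, given by the
theorem on elementary divisors, $H$ is a product of nontrivial cyclic subgroups
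of the first $s$ coordinate circles. Apply Proposition \ref{split} in each of
the variables $t_1,\dots,t_s$. We find that the $\cC_H$-module $L(V)$ is
isomorphic to
\begin{equation}\label{sum}
L(W_0)\oplus L(W_1)\oplus\cdots\oplus L(W_{k-1}).
\end{equation}
Here each $W_j$ is obtained from $V$ by setting some of $t_1,\dots,t_s$ equal
to $1/2$, and we may suppose that in $W_0$ all of them are so set. By Lemma
\ref{lam}(a) this sum is of type $r$.

If $H'\subseteq H$, then $\cC_{H'}$ is free over $\cC_H$. So in case (i) we may
assume that $H$ is cyclic of order $k\geq r+2$, and in case (ii) that $k=2$.
The sum is then $L(V)\oplus L(V')^{k-1}$. In case (i) it is free by Lemma
\ref{lam}(c), with $P=L(V')$ and $Q=L(V)\oplus P^{k-2}$. In case (ii) it is
free by \eqref{even} and Lemma \ref{lam}(d).

In case (iii) we have $s\leq\log_2k\leq k/2$, so $k-1-s\geq r$. Choose disjoint
closed arcs $I_1,\dots,I_{k-1}$ in $\T$, and maps $\gamma_j:\T\to\T$ of degree
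one which equal $1/2$ off $I_j$. By Lemma \ref{homotopy} we may replace $W_j$,
for $j\geq1$, by the result of substituting $\gamma_j(t_i)$ for $t_i$, for
$1\leq i\leq s$. Then $W_j=W_0$ wherever the function
$$
\chi_j=\min_{1\leq i\leq s}\operatorname{dist}(t_i,I_j)
$$
is nonzero. At any point at most $s$ of the $\chi_j$ vanish, because the arcs
are disjoint. So by the Vandermonde determinant, the $(k-1)\times r$ matrix
$X=(\chi_j\,j^{\,l-1})_{j,l}$ has rank $r$ everywhere.

Let $P=L(W_0)$, and let $Q$ be the sum of the other terms of \eqref{sum}.
Multiplication by $\chi_j$ carries $P$ into $L(W_j)$, and $L(W_j)$ into $P$.
Thus $X$ defines a map $P^r\to Q$, and $(X^*X)^{-1}X^*$ defines a left inverse
for it. By Lemma \ref{lam}(c), $P\oplus Q$ is free.
\end{proof}

\section{High-pass families in every dimension}

Let $F\subset G$ be finite subgroups of $\T^n$, let $B$ be an integer matrix
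with kernel $F$, and let $H=BG$. If $h$ is a filter for $F$ and $h'$ is a
filter for $H$, their {\bf cascade} is $h\,(h'\circ B)$. For $a,a'\in\cC$ we
have
\begin{equation}\label{casc}
\langle h\,(a\circ B),\;h\,(a'\circ B)\rangle_G=\langle a,a'\rangle_H\circ B,
\end{equation}
so the cascade is a filter for $G$. We now state our main theorem. Spaces of
filters on $\T^n$ are given the supremum norm.

\begin{theorem}\label{main}
Let $n\geq1$, $|F|\geq2$ and $|H|\geq2$. The cascade of any continuous filter
for $F$ with any continuous filter for $H$ has a continuous high-pass family.
In particular, if $h$ is a continuous low-pass filter for an integer dilation
matrix $A$, and $B=A^T$, then for every $j\geq2$ the low-pass filter
$$
h(x)\,h(Bx)\cdots h(B^{j-1}x)
$$
for $A^j$ has a continuous high-pass family.

The family can be chosen to depend continuously on the two filters. On filters
with real coefficients there is such a choice having real coefficients. If the
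two filters are smooth, then there is a smooth family, with real coefficients
if the filters have them.
\end{theorem}

\begin{proof}
Let $Z$ be the space of all pairs of filters, or of all pairs with real
coefficients. Evaluation gives filters $h$ and $h'$ in $\cC$. A high-pass
family in $\cC$ for their cascade is the same thing as a continuous selection.
So by Proposition \ref{basis} we need only show that the complementary module
of the cascade is free over $\cC_G$, in both the complex and the real case.

We have $\cC=L(h)\oplus h\,\cC_F$, and the two summands are orthogonal for
$\langle\cdot,\cdot\rangle_G$. By \eqref{casc}, the complementary module is
therefore isomorphic to
$$
L(v)\oplus L(h')
$$
as a module over $\cC_H\cong\cC_G$, where $v$ is the polyphase vector of $h$.
Let $k=|H|$. The first summand is of type $1$ by Theorem \ref{free}. The second
is of type $1$ because it is the complement of a unit vector of length $k$ over
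$\cC_H$.

If $k$ is odd, then $H$ has an element of order at least $3$. So $L(v)$ is free
by Theorem \ref{free}(i), and it is nonzero. If $k$ is even, then $L(h')$ has a
free summand of rank one by \eqref{even}. In either case the sum is free by
Lemma \ref{lam}(d).

For the statement about $A^j$, take $G$ to be the kernel of $B^j$, and
$h'(x)=h(x)\cdots h(B^{j-2}x)$.
\end{proof}

Instead of iterating the filter, we can keep it and enlarge the group. In the
next theorem the continuous selection is defined on all filters, low-pass or
not.

\begin{theorem}\label{relative}
Let $n\geq1$, and let $F\subseteq G$ be finite subgroups of $\T^n$ with
$|F|=q\geq2$ and $|G/F|=k$. The following are equivalent.
\begin{enumerate}
\item[(a)] Every continuous filter for $F$ has a continuous high-pass family
relative to $G$, and this family can be chosen to depend continuously on the
filter.
\item[(b)] $k\geq3$, or $k=2$ and $q$ is even, or $q=2$.
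\end{enumerate}
When these hold, smooth filters have smooth families. If moreover $q$ is even
or $k$ is odd, then filters with real coefficients have families with real
coefficients.
\end{theorem}

\begin{proof}
Assume (b), and let $Z$ be the space of filters. If $q=2$, then \eqref{even} is
a basis for $L(v)$ over $\cC$, so $L(v)$ is free over $\cC_H$. Otherwise $L(v)$
is free over $\cC_H$ by part (ii) or (iii) of Theorem \ref{free}. If $q>2$ and
either $q$ is even or $k$ is odd, then part (i) or (ii) applies, and this gives
the real case. Now use Proposition \ref{basis}. We prove that (a) implies (b)
at the end of Section 4.
\end{proof}

We translate these results into statements about wavelets. For
$0\leq\nu\leq\infty$, a function on $\R^n$ is {\bf $\nu$-regular} if it is of
class $C^\nu$ and its derivatives of order at most $\nu$ decay faster than any
power. Scaling functions are understood to have orthonormal integer translates.

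\begin{corollary}\label{wavelets}
Let $A$ be any $n\times n$ integer dilation matrix, and let $\{V_j\}$ be a
multiresolution analysis for $A$ with a $\nu$-regular scaling function
$\varphi$.
\begin{enumerate}
\item[(a)] There are $q^2-1$ $\nu$-regular functions whose integer translates
form an orthonormal basis of $V_2\ominus V_0$.
\item[(b)] Let $\Lambda\subset\Z^n$ have index $k$, where $k\geq3$, or $k=2$
and $q$ is even. There are $k(q-1)$ $\nu$-regular functions whose
$\Lambda$-translates form an orthonormal basis of $V_1\ominus V_0$.
\item[(c)] There are $q(q-1)$ $\nu$-regular functions whose integer translates
form an orthonormal basis of $V_2\ominus V_1$.
\end{enumerate}
These functions generate orthonormal wavelet bases of $L^2(\R^n)$, for dilation
by $A^2$ in {\rm(a)} and by $A$ in {\rm(b)} and {\rm(c)}. In {\rm(a)} and
{\rm(c)} they can be taken real-valued if $\varphi$ is.
\end{corollary}

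\begin{proof}
Let $p_1,\dots,p_q$ represent $\Z^n/A\Z^n$. The integer translates of the
functions $q^{1/2}\varphi(Ax-p_j)$ form an orthonormal basis of $V_1$. The
Fourier series of the coefficients in this basis identify $V_1$ with
$L^2(\T^n)^q$, and integer translations become multiplications by characters.
The function $\varphi$ becomes the polyphase vector $v$ of its low-pass filter,
which is smooth. The space $V_1\ominus V_0$ becomes $\{f:v^*f=0\}$. Smooth
vectors correspond to $\nu$-regular functions. If $\varphi$ is real-valued,
vectors with real coefficients correspond to real-valued functions.

Let $H$ be the annihilator of $\Lambda$. Theorem \ref{relative} gives smooth
vectors $g_i\in L(v)$ which form, on each coset of $H$, an orthonormal basis
for the functions pointwise orthogonal to $v$. The products of the $k^{1/2}g_i$
with the characters from $\Lambda$ are then an orthonormal basis of
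$\{f:v^*f=0\}$. This proves (b). For (c), take $\Lambda=A\Z^n$, so that $k=q$,
and dilate once. For (a), apply the same identification with $A^2$ in place of
$A$. The filter of $\varphi$ is then $h\,(h\circ B)$, and Theorem \ref{main}
applies.
\end{proof}

The same proof covers multi-wavelets. If there are $r$ scaling functions, then
$v$ is replaced by an $rq\times r$ isometry. Theorem \ref{free}(iii) then gives
part (b), with $kr(q-1)$ functions, for every sublattice of index $k\geq2r+1$.
This bound too is independent of $n$.

\section{The obstructions for a filter which is not iterated}

In this section $Z$ is a point until further notice. Let $\cU_q$ denote the
unitary group. Taking first columns gives a fibration $\cU_q\to S^{2q-1}$ with
fiber $\cU_{q-1}$. A high-pass family for $h$ is the same thing as a lift of
the polyphase vector $v$ to $\cU_q$. Let
$$
K_j=\ker\bigl(\pi_{j-1}(\cU_{q-1})\to\pi_{j-1}(\cU_q)\bigr).
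$$
This is also the image of the boundary map $\partial$ defined on
$\pi_j(S^{2q-1})$, so it is $0$ for $j<2q-1$. We use the following values
\cite{Bo}, \cite{Ke}:
$$
\pi_{2m}(\cU_m)\cong\Z/m!,\qquad
\pi_{2m+1}(\cU_m)\cong
\begin{cases}\Z/2&(m\text{ even}),\\ 0&(m\text{ odd}).\end{cases}
$$
Since $\pi_{2q-2}(\cU_q)=0$ and $\pi_{2q-1}(\cU_q)\cong\Z$, we obtain
$K_{2q-1}\cong\Z/(q-1)!$, generated by the image of the identity map of the
sphere. We also obtain $K_{2q}\cong\Z/2$ for odd $q$, and $K_{2q}=0$ for even
$q$. In the even case the Hopf element $\eta\in\pi_{2q}(S^{2q-1})$ therefore
lifts to $\cU_q$. So does its composite with the next Hopf element, which
generates $\pi_{2q+1}(S^{2q-1})$. Thus $K_{2q+1}=0$ for even $q$. All the $K_j$
are finite, since $\pi_j(S^{2q-1})$ is finite for $j>2q-1$.

For $I\subseteq\{1,\dots,n\}$, let $\T^I$ be the subtorus on which the
coordinates outside $I$ vanish. Let $\partial\T^I$ be the union of the
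$\T^{I'}$ for $I'\subsetneq I$.

\begin{lemma}\label{extend}
Let $Y$ be a union of coordinate subtori. Every continuous map from $Y$ to a
topological group extends continuously to $\T^n$. If $v$ lifts over each of the
subtori in $Y$, then it lifts over $Y$.
\end{lemma}

\begin{proof}
We use induction on the number of subtori. Write $Y=Y'\cup\T^I$, and let $\pi$
be the coordinate projection onto $\T^I$. Note that $\pi(Y')\subseteq Y'$.
Given $g$ on $Y$, let $g'$ extend its restriction to $Y'$. Then
$g'(x)\,g'(\pi x)^{-1}g(\pi x)$ extends $g$.

Lifts over $Y'$ and over $\T^I$ differ on $Y'\cap\T^I$ by a map into
$\cU_{q-1}$. By the first part this map extends to $\T^I$, so the second lift
can be adjusted to agree with the first.
\end{proof}

Let $|I|=j\geq1$, and suppose that $v$ lifts over $\T^{I'}$ for every
$I'\subsetneq I$. By Lemma \ref{extend} there is a lift $U_1$ over
$\partial\T^I$. There is also a lift $U_2$ over the cube $[0,1]^I$, which maps
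onto $\T^I$. On the boundary of the cube, $U_2^{-1}U_1$ takes values in
$\cU_{q-1}$. Let $\theta_I\in\pi_{j-1}(\cU_{q-1})$ be its homotopy class.

\begin{theorem}\label{criterion}
The class $\theta_I$ does not depend on the lifts chosen, and it lies in the
finite group $K_{|I|}$. It vanishes if and only if $v$ lifts over $\T^I$. Thus
a filter has a continuous high-pass family if and only if the classes
$\theta_I$, defined successively, all vanish. For each $I$, every element of
$K_{|I|}$ occurs as $\theta_I$ for some low-pass filter.
\end{theorem}

\begin{proof}
A change in either lift multiplies $U_2^{-1}U_1$ by a map into $\cU_{q-1}$
which extends over the cube. For $U_1$ this is so by Lemma \ref{extend}. Hence
$\theta_I$ is well defined. By the same lemma $U_1$ extends over the cube as a
map into $\cU_q$, so $\theta_I\in K_j$.

If $\theta_I=0$, extend $U_2^{-1}U_1$ to a map $g$ from the cube to
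$\cU_{q-1}$. Then $U_2g$ descends to a lift over $\T^I$. Conversely, a lift
over $\T^I$ can serve as both $U_1$ and $U_2$.

Finally, let $\alpha:S^j\to S^{2q-1}$ take the base point to
$q^{-1/2}(1,\dots,1)$. Let $v$ be the composite of $\alpha$ with
$\T^n\to\T^I\to\T^I/\partial\T^I=S^j$. This defines a low-pass filter. We can
take $U_1$ to be constant, and then $\theta_I=\pm\partial[\alpha]$ by the
definition of $\partial$.
\end{proof}

For $|I|=2q-1$, let $d_I$ be the degree of $v:\T^I\to S^{2q-1}$.

\begin{corollary}\label{degree}
If a filter has a continuous high-pass family, then $(q-1)!$ divides every
$d_I$. The converse holds if $n\leq2q-1$, and also if $q$ is even and
$n\leq2q+1$. Every continuous low-pass filter for $F$ has a continuous
high-pass family if and only if $q=2$ or $n<2q-1$.
\end{corollary}

\begin{proof}
The classes $\theta_I$ depend only on the bundle $v^\perp$, and so only on the
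homotopy class of $v$. If $|I|=2q-1$, then $\partial\T^I$ has dimension $2q-2$,
so $v$ can be deformed on $\T^I$ to be constant on $\partial\T^I$. As in the
last proof, $\theta_I$ is then $\pm d_I$ modulo $(q-1)!$. The first two
statements follow from the values of the $K_j$. For the last, the case $q=2$ is
settled by \eqref{even}, while $K_{2q-1}\neq0$ for $q\geq3$.
\end{proof}

\begin{proof}[Proof that {\rm(a)} implies {\rm(b)} in Theorem \ref{relative}]
Suppose first that $k=1$ and $q\geq3$. Take a map
$\T\times\T^{2q-2}\to S^{2q-1}$ of degree one which equals
$q^{-1/2}(1,\dots,1)$ on $\{0\}\times\T^{2q-2}$. View it as a family of
low-pass filters, with parameter in $\T^{2q-2}$, whose polyphase vectors depend
only on the first coordinate of $\T^n$. A continuous selection would lift this
map, contrary to Corollary \ref{degree}.

Now let $k=2$, and let $q$ be odd. We may assume that $H$ is generated by
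$(1/2,0,\dots,0)$. Write $S=S^{2q-1}$, and let
$$
Z=\{(a,b)\in S\times S:\operatorname{Re}(a^*b)=0\}.
$$
Consider the polyphase vectors, depending only on the first coordinate $t$,
given by
$$
v(t,a,b)=\begin{cases}a\cos2\pi t+b\sin2\pi t,&0\leq t\leq1/2,\\
e^{2\pi it}a,&1/2\leq t\leq1.\end{cases}
$$
Here $v'=-a$. By Proposition \ref{split}, a continuous selection would make the
bundle $E=v^\perp\oplus(v')^\perp$ trivial over $X=\T\times Z$. Now $X$ is a
closed stably parallelizable manifold of dimension $4q-2$. The map
$(v,v'):X\to S\times S$ has degree $\pm1$, because it is a diffeomorphism over
the open set of complex-linearly independent pairs.

We use the stable cohomotopy Euler class. If a bundle $E$ over $X$ is given
with an isomorphism $E\oplus\C^l\cong\C^m$, this is the stable class of the map
$X_+\wedge S^{2l}\to S^{2m}$ induced by the inclusion of $\C^l$. It is natural
and multiplicative. It vanishes if $E$ has a nowhere zero section, since one
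can push the map to infinity along that section.

For the bundle $u^\perp$ over $S$, the map is $(u,\zeta)\mapsto\zeta u$. On the
top cell this is the Hopf construction on the action of the circle on $S$. It
is thus the image under the $J$-homomorphism of the loop
$\zeta\mapsto\zeta I_q$ in $SO(2q)$, which is $q\eta=\eta$. (See chapter XI of
\cite{Wh}.) So the Euler class of $E$ is the composite
$$
X_+\longrightarrow S\wedge S=S^{4q-2}\xrightarrow{\;\eta^2\;}S^{4q-4},
$$
in which the first map has degree $\pm1$. Since $X$ is stably parallelizable,
the Pontryagin--Thom construction gives a stable map $S^{4q-2}\to X_+$ of
degree one. This pulls the Euler class back to $\eta^2$, which is nonzero in
the second stable stem. Hence $E$ is not trivial.
\end{proof}

In the last argument $X$ is not a torus, so it does not produce a single filter
with no high-pass family relative to $G$. For $n\leq4q-4$ there is no such
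filter, since the bundle is stably trivial of rank $2q-2$ and the cancellation
theorem used in \cite{PR} applies. This accounts for the undecided case
mentioned in the introduction.

\section{Multiresolution analyses which have no integrable wavelets}

A low-pass filter need not come from a scaling function, so it remains to show
that the obstructions matter for wavelets. We say that a scaling function
$\varphi$ is of {\bf Meyer type} if $\hat\varphi$ is smooth and compactly
supported. For constructions of such functions see \cite{BS} and \cite{Bw}. We
need to control the homotopy class of the filter, so we give a construction
from the beginning.

\begin{theorem}\label{meyer}
Let $A$ be an integer dilation matrix. Every continuous low-pass filter for $A$
is homotopic, through filters, to the low-pass filter of a scaling function of
Meyer type.
\end{theorem}

\begin{proof}
Let $B=A^T$, with kernel $F$. Choose a norm on $\R^n$ for which
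$\|B^{-1}\|<\mu<1$ for some $\mu$. For $x\in\T^n$, let $|x|$ be the least norm
of a lift of $x$.

We begin with an auxiliary filter. Let $O$ be the interior of the closed set
$\{y:|y|\leq\mu|By|\}$. This closed set contains a neighborhood of $0$, and it
contains no other point of $F$. If $x\neq0$ and $\xi$ is a lift of $x$ of least
norm, then the image of $B^{-1}\xi$ lies in $O$. So $O$ meets every coset of
$F$. Take a smooth $\beta\geq0$ which is positive exactly on $O$, and set
$h_0=\beta\langle\beta,\beta\rangle_F^{-1/2}$. This is a smooth low-pass
filter, and
\begin{equation}\label{descent}
h_0(y)\neq0\quad\Longrightarrow\quad|y|\leq\mu|By|.
\end{equation}

Let $h_1$ be the given filter. After a small homotopy we may assume that $h_1$
is smooth and that $\operatorname{Re}h_1(0)>0$. Define $a$ by
$\langle h_1,h_0\rangle_F=a\circ B$, so that $a(0)=h_1(0)$. Choose $\epsilon>0$
so that $\operatorname{Re}a>0$ on $D=\{x:|x|\leq\epsilon\}$, and so that every
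nonzero element of $\Z^n$ has norm greater than $(1+\|B\|)\epsilon$. Let
$\tilde D$ be the closed ball of radius $\epsilon$ about $0$ in $\R^n$. It maps
bijectively onto $D$, and
\begin{equation}\label{lift}
\zeta,\zeta'\in\tilde D,\quad B\zeta'-\zeta\in\Z^n
\quad\Longrightarrow\quad B\zeta'=\zeta.
\end{equation}
Choose $J_0\geq1$ with $\mu^{J_0}|x|\leq\epsilon$ for all $x$, and set
$J=(n+1)J_0$.

Call a subset of $\T^n$ {\bf thin} if, for every $x$, it contains $B^jx$ for at
most $n$ of the indices $j=0,\dots,J$. We claim that there is a real
trigonometric polynomial $g$, with $|g|<1$, such that the zero set of
$\operatorname{Im}a+g$ is thin. Let $\mathcal T$ be a finite-dimensional space
of real trigonometric polynomials which can take arbitrary values at any $n+1$
distinct points. (Degree at most $n$ in each variable is enough.) Fix indices
$j_0<\dots<j_n\leq J$. Consider the pairs $(x,g)$ for which the points
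$B^{j_i}x$ are distinct and are all zeros of $\operatorname{Im}a+g$. These
pairs form a manifold of dimension $\dim\mathcal T-1$, whose projection to
$\mathcal T$ therefore has measure zero. If two of the points coincide, they
are periodic with period at most $J$. There are only finitely many such
periodic points, and for almost every $g$ none of them is a zero. This proves
the claim.

Let $M=\{x:a(x)+ig(x)\in(-\infty,0]\}$. This set is compact, thin, and disjoint
from $D$. Thinness says that finitely many intersections
$\bigcap_iB^{-j_i}(M)$ are empty. So by compactness $M$ has a thin open
neighborhood $N$ which is disjoint from $D$. Choose a smooth
$\chi:\T^n\to[0,1]$ which is supported in $N$ and equals $1$ on $M$. Set
$$
u=h_1+i(g\circ B)h_0,\qquad u'=(\chi\circ B)u+(1-\chi\circ B)h_0 .
$$
Since $|g|<1$, no function on the segment from $h_1$ to $u$ vanishes on a whole
coset of $F$. The same holds for the segment from $u$ to $u'$. Indeed, over $M$
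we have $u'=u$. Over any other point, the inner product with $h_0$ is a convex
combination of $1$ and $a+ig$, and so is nonzero. On normalizing, we see that
$h=u'\langle u',u'\rangle_F^{-1/2}$ is a smooth filter homotopic to $h_1$.
Furthermore $h(y)=h_0(y)$ whenever $By\notin N$.

By \eqref{descent} and \eqref{lift}, $h(B^{-1}\zeta)=1$ for $\zeta\in\tilde D$.
Thus
$$
\Phi(\xi)=\prod_{j\geq1}h(B^{-j}\xi)
$$
is a locally finite product. It is smooth, and it equals $1$ on $\tilde D$.

Consider a sequence $x_0,x_1,\dots$ in $\T^n$, with at least $J+1$ terms, such
that $Bx_{j+1}=x_j$ and $h(x_{j+1})\neq0$. Whenever $x_j\notin N$ we have
$|x_{j+1}|\leq\mu|x_j|$. Since $N$ is thin, one of the first $n+1$ blocks of
$J_0$ consecutive terms avoids $N$. So the sequence enters $D$ by step $J$.
Since $D$ misses $N$, it stays there. That is,
\begin{equation}\label{trap}
x_j\in D\quad\text{for all }j\geq J.
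\end{equation}

If $\Phi(\xi)\neq0$, this applies to the images $x_j$ of the points
$B^{-j}\xi$. For $j\geq J$ let $\zeta_j\in\tilde D$ lift $x_j$. Then
$B\zeta_{j+1}=\zeta_j$ by \eqref{lift}, and $\zeta_j=B^{-j}\xi$ for large $j$.
So $\xi=B^J\zeta_J$. Hence $\Phi$ is supported in $B^J\tilde D$.

Finally, fix $\xi\in\R^n$, with image $x\in\T^n$. Iterating the filter equation
gives
$$
1=\sum_{B^Jy=x}\;\prod_{i=0}^{J-1}|h(B^iy)|^2 .
$$
By \eqref{trap} only points $y\in D$ contribute. If $\zeta\in\tilde D$ lifts
such a $y$, the corresponding term is $|\Phi(B^J\zeta)|^2$. The points
$B^J\zeta$ so obtained are exactly the points of $\xi+\Z^n$ which lie in
$B^J\tilde D$. Therefore $\sum_{l\in\Z^n}|\Phi(\xi+l)|^2=1$. Together with
$\Phi(0)=1$ and $\Phi(B\xi)=h(\xi)\Phi(\xi)$, this shows that $\Phi$ is the
Fourier transform of a scaling function with filter $h$. (See chapter 5 of
\cite{Wo}.)
\end{proof}

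\begin{corollary}
For an $n\times n$ integer dilation matrix $A$ with $|\det A|=q$, the following
are equivalent.
\begin{enumerate}
\item[(a)] $q=2$ or $n<2q-1$.
\item[(b)] For every multiresolution analysis for $A$ with a scaling function
of Meyer type, $V_1\ominus V_0$ has an orthonormal basis consisting of the
integer translates of finitely many integrable functions.
\end{enumerate}
\end{corollary}

\begin{proof}
We use the identification of $V_1$ with $L^2(\T^n)^q$ from the proof of
Corollary \ref{wavelets}. If (a) holds, Corollary \ref{degree} and Proposition
\ref{basis} give a smooth high-pass family, and hence wavelets in the Schwartz
class.

If (a) fails, Corollary \ref{degree} gives a low-pass filter with no continuous
high-pass family. By Theorem \ref{meyer} and Lemma \ref{homotopy} we may assume
that it is the filter of a scaling function $\varphi$ of Meyer type. Since
$\varphi$ is in the Schwartz class, an integrable function in $V_1$ has
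summable coefficients, and so corresponds to a continuous vector. Functions as
in (b) would thus give continuous vectors which form an orthonormal basis of
$v(x)^\perp$ for almost every $x$, and hence for every $x$. This would be a
continuous high-pass family.
\end{proof}

Thus the least $j$ for which every regular multiresolution analysis for $A$ has
regular wavelets for $A^j$, spanning $V_j\ominus V_0$ under integer
translations, is now known for every $A$. It is $1$ if $q=2$ or $n<2q-1$, and
it is $2$ in all other cases.

\begin{thebibliography}{99}

\bibitem{Al} J. Allard, \emph{Sums of stably trivial vector bundles}, Math.
Proc. Cambridge Philos. Soc. {\bf 87} (1980).

\bibitem{AK} R. Ashino and M. Kametani, \emph{A lemma on matrices and a
construction of multi-wavelets}, Math. Japon. {\bf 45} (1997), 267--287.

\bibitem{Bo} R. Bott, \emph{The space of loops on a Lie group}, Michigan Math.
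J. {\bf 5} (1958), 35--61.

\bibitem{Bw} M. Bownik, \emph{Meyer wavelets for rational dilations},
arXiv:2501.17448.

\bibitem{BS} M. Bownik and D. Speegle, \emph{Meyer type wavelet bases in
$\R^2$}, J. Approx. Theory {\bf 116} (2002), 49--75.

\bibitem{Fo} R. H. Fox, \emph{Homotopy groups and torus homotopy groups}, Ann.
of Math. {\bf 49} (1948), 471--510.

\bibitem{Gr} K. Gr\"ochenig, \emph{Analyse multi-\'echelles et bases
d'ondelettes}, C. R. Acad. Sci. Paris S\'er. I {\bf 305} (1987), 13--15.

\bibitem{Ke} M. A. Kervaire, \emph{Some nonstable homotopy groups of Lie
groups}, Illinois J. Math. {\bf 4} (1960), 161--169.

\bibitem{La} T. Y. Lam, \emph{Series summation of stably free modules}, Quart.
J. Math. Oxford (2) {\bf 27} (1976), 37--46.

\bibitem{PR} J. A. Packer and M. A. Rieffel, \emph{Wavelet filter functions,
the matrix completion problem, and projective modules over $C(\T^n)$}, J.
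Fourier Anal. Appl. {\bf 9} (2003), 101--116; arXiv:math/0107231.

\bibitem{Wh} G. W. Whitehead, \emph{Elements of Homotopy Theory}, Springer, New
York, 1978.

\bibitem{Wo} P. Wojtaszczyk, \emph{A Mathematical Introduction to Wavelets},
Cambridge University Press, Cambridge, 1997.

\end{thebibliography}
\end{document}
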